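\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbf V}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{\bf Optimal Acceleration in Wasserstein Distance for Empirical Measures of Non-Symmetric Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divergence-free drift $Z$ makes the empirical measure $\mu_t$ of a diffusion process converge faster to its invariant measure $\mu=\e^V\dd x$. We determine the largest possible gain, on every closed Riemannian manifold $M$ of dimension $n$, when the entropy production rate $\mu(|Z|^2)$ is at most $A^2$.
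\begin{enumerate}
\item[(1)] For $n=3$, the least value of $\lim_{t\to\infty}t\E[\W_2(\mu_t,\mu)^2]$ is asymptotic to
$$\frac3{8\pi}\Big(\int_M\e^{V/3}\dd x\Big)^{3/2}\,\frac{\log A}{A}\qquad\text{as }A\to\infty.$$
For $n=2$ it is $A^{-4/3}$ up to a power of $\log A$, and for $n=1$ it has order $A^{-2}$.
\item[(2)] For $n\ge4$, the least error in $\W_1$ and $\W_2$ is found up to constants, uniformly in $t$ and $A$. The rate of convergence has a transition at $A=t^{1/(n-2)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

{\bf A. Background of the study.} Time averages of an ergodic diffusion are a standard way to integrate against a Gibbs measure. The Wasserstein distance between the empirical measure and the Gibbs measure controls the error for all Lipschitz observables at once. A divergence-free drift leaves the Gibbs measure invariant and improves this method; see \cite{HHS} for the spectral gap and \cite{DLP,HNW,RS} for the asymptotic variance of one observable.

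On a closed manifold of dimension $n\le3$, Wang and Zhu \cite{WZ} computed the limit of $t\E[\W_2(\mu_t,\mu)^2]$ for symmetric diffusions. Wang \cite{W} extended the formula to non-symmetric ones and showed that every non-zero drift lowers the limit. In higher dimensions a fixed drift changes neither the rate \cite{WWZ} nor, for $n=4$, the leading constant \cite{TWZ}. These results concern one drift at a time, and do not say how large the acceleration can be.

Most work on strong drifts multiplies a fixed field by a large number and identifies the limit \cite{CKRZ,DLP,FHPS,HNW}. Optimal linear drifts for Gaussian measures are found in \cite{LNP}, and flows that speed up relaxation are constructed in \cite{FLLX}. Under an energy constraint, Dechant, Garnier-Brun and Sasa \cite{DGS} bound the variance of a single observable from below. Tobasco \cite{T} bounds a related cooling problem from both sides, with different exponents. We know of no sharp result of this kind for the empirical measure as a whole.

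\medskip\noindent
{\bf B. Purpose of the present work.} We minimize the Wasserstein error over all divergence-free drifts of a given strength. The strength is measured by $\mu(|Z|^2)$, which is the entropy production rate of the stationary process.

The lower bounds for $n=2,3$ rest on a feedback argument. If the limit $\eta_Z$ of $t\E[\W_2^2]$ is small, then the long-time variance is already reached at time $\sqrt{\eta_Z}$. In so short a time, a path of speed $A$ cannot fill $M$ finely. The upper bounds come from a flow along a single closed tube of width $A^{-1/(n+1)}$, which fills $M$ in such a way that every long stretch of it is evenly spread. In dimension three the two arguments give the same constant.

\medskip\noindent
{\bf C. The optimal acceleration on closed manifolds.} Let $M$ be a closed connected Riemannian manifold of dimension $n$, with distance $\rho$. Let $\mu(\dd x)=\e^{V(x)}\dd x$ be a probability measure with $V\in C^\infty(M)$. For $A\ge1$, let $\ZZ_A$ be the set of smooth vector fields $Z$ with
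$$\mu(Zf)=0\quad\text{for all }f\in C^1(M),\qquad \mu(|Z|^2)\le A^2.$$
Put $\hat L=\Delta+\nabla V$. Let $X_t$ be the diffusion generated by $L=\hat L+Z$, with semigroup $P_t$ and empirical measure $\mu_t=\frac1t\int_0^t\delta_{X_s}\dd s$. Throughout, $\E$ refers to the initial distribution $\mu$, and $\W_p$ is the $L^p$-Wasserstein distance induced by $\rho$.

Let $\{\lambda_i,\phi_i\}_{i\ge1}$ be the positive eigenvalues and orthonormal eigenfunctions of $-\hat L$ in $L^2(\mu)$. For $\mu(f)=0$ let
$$\V(f)=\int_0^\infty\mu(fP_tf)\,\dd t=\mu(|\nabla L^{-1}f|^2).$$
By \cite[Theorem 1.1(3)]{W}, when $n\le3$ we have, for this and any other initial distribution,
$$\lim_{t\to\infty}t\E[\W_2(\mu_t,\mu)^2]=\eta_Z:=\sum_{i\ge1}\frac{2\V(\phi_i)}{\lambda_i}.$$

\begin{thm}\label{T1}
For $n\le3$ let $\eta(A)=\inf_{Z\in\ZZ_A}\eta_Z$. There are constants $c,C>0$ such that the following hold.
\begin{enumerate}
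\item[$(1)$] If $n=1$, then $cA^{-2}\le\eta(A)\le CA^{-2}$ for $A\ge1$.
\item[$(2)$] If $n=2$, then $cA^{-4/3}\le\eta(A)\le CA^{-4/3}(\log A)^5$ for $A\ge2$. On $\R^2/\mathbb Z^2$ with $V=0$, the logarithm can be dropped.
\item[$(3)$] If $n=3$, then
$$\lim_{A\to\infty}\frac{A\,\eta(A)}{\log A}=\frac{3}{8\pi}I_V,\qquad I_V:=\Big(\int_M\e^{V/3}\dd x\Big)^{3/2}.$$
\end{enumerate}
\end{thm}

For $n\ge4$ the drift has to grow with the time horizon in order to matter. Define
$$\gamma(t,A)=\begin{cases}t^{-1}\log(\e t/A^2),& n=4,\ A\le t^{1/2},\\ t^{-2/(n-2)},& n\ge5,\ A\le t^{1/(n-2)},\\ (At)^{-2/(n-1)},& n\ge4,\ A\ge t^{1/(n-2)}.\end{cases}$$

\begin{thm}\label{T2}
Let $n\ge4$. There are constants $c,C>0$ such that for all $t\ge1$ and $A\ge1$,
$$c\,\gamma(t,A)\le\inf_{Z\in\ZZ_A}\big(\E[\W_1(\mu_t,\mu)]\big)^2\le\inf_{Z\in\ZZ_A}\E[\W_2(\mu_t,\mu)^2]\le C\,\gamma(t,A).$$
\end{thm}

\paragraph{Remark 1.1.} (1) On flat tori, summing the one-observable bound of \cite{DGS} over the eigenfunctions gives lower bounds of order $A^{-2}\log A$ for $n=2$ and $A^{-1}$ for $n=3$. Theorem \ref{T1} shows that neither is attained.

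(2) The nearly optimal drifts for $n=3$ have speed approximately proportional to $\e^{-V/3}$. The constant is $\frac1{2\pi}\cdot\frac34$, where $\frac34\log A$ is the logarithmic range of the scales between $A^{-1}$ and the tube width $A^{-1/4}$.

(3) The gain in Theorem \ref{T1} needs no waiting time. By Lemma \ref{L1}, $t\E[\W_2(\mu_t,\mu)^2]\le C\eta_Z$ for all $t\ge1$, with $C$ independent of $Z$.

(4) We do not know whether some logarithmic factor is necessary on a general surface.

\medskip\noindent
{\bf D. Structure of the paper.} Section 2 states upper bounds for drifts along an abstract tube, and lower bounds for all drifts. These are proved in Sections 3 and 4 respectively. Section 5 constructs tubes in every closed manifold and deduces Theorems \ref{T1} and \ref{T2}.

\section{Main results in an abstract framework}

\subsection{The framework}

{\bf A. Notation.} We write $a\les b$ if $a\le Cb$, where $C$ depends only on $M$, $V$ and the constant $C_0$ below. The norm of $L^p(\mu)$ is $\|\cdot\|_p$. Let $\hat P_u=\e^{u\hat L}$, with kernel $\hat p_u$ with respect to $\mu$. We freely use Weyl's law, the short-time asymptotics of $\hat p_u$, and the Gaussian bounds for $\hat p_u$ and its derivatives.

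Let $\HH=\{g\in H^1(M):\mu(g)=0\}$, with norm $\|\nabla g\|_2$. Let $G$ be the inverse of $-\hat L$ on functions of mean zero, with $G1=0$. Put
$$\|f\|_{-1}=\|G^{1/2}f\|_2=\sup\{\mu(fh):h\in\HH,\ \|\nabla h\|_2\le1\}.$$

\noindent
{\bf B. Variational formula.} Let $Z$ be a bounded measurable vector field with $\mu(Zg)=0$ for $g\in\HH$. Then $\mathcal J=GZ$ is a bounded antisymmetric operator on $\HH$, and $L=\hat L(1-\mathcal J)$. Set $\N(g)=\|\nabla g\|_2^2+\|Zg\|_{-1}^2$ and
\begin{equation}\label{VF}
\V(f)=\sup_{g\in\HH,\ \N(g)\le1}\mu(fg)^2=\inf_{h\in C^\infty(M)}\big\{\|\nabla h\|_2^2+\|f-Zh\|_{-1}^2\big\}.
\end{equation}
Both expressions equal $\langle Gf,(1+\mathcal J^*\mathcal J)^{-1}Gf\rangle_\HH=\|\nabla(1-\mathcal J)^{-1}Gf\|_2^2$. So \eqref{VF} extends the earlier definition to non-smooth $Z$ and to all $f\in L^2(\mu)$. Such formulas are classical in homogenization \cite{FP}; see also \cite{DGS,T}.

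We have $\V(f)=\|S^{1/2}f\|_2^2\le\|f\|_{-1}^2$ for a non-negative operator $S$ on $L^2(\mu)$. Define
$$\eta_{Z,s}=\sum_{i\ge1}\frac{2\e^{-2s\lambda_i}}{\lambda_i}\V(\phi_i)=2\|G^{1/2}\hat P_sS^{1/2}\|_\HS^2,\qquad \Theta(u)=\int_M\V(\hat p_u(x,\cdot))\,\mu(\dd x).$$
Then $\eta_{Z,0}=\eta_Z$ and $\Theta(u)=\sum_i\e^{-2u\lambda_i}\V(\phi_i)$. Since $\V(\phi_i)\le1/\lambda_i$, for $0\le s<s'\le1$ and $0<u\le1$ we get
\begin{equation}\label{TH}
\eta_{Z,s}=\eta_{Z,s'}+4\int_s^{s'}\Theta(u)\,\dd u,\qquad \Theta(u)\les\begin{cases}\log(2/u),&n=2,\\u^{1-n/2},&n\ge3.\end{cases}
\end{equation}

\noindent
{\bf C. Tubes.} Let $n\ge2$. For $k\ge1$ put $N=2^k$ and $\delta=N^{-1/(n-1)}$. Let $D\subset\R^{n-1}$ be a box of volume $1/(2N)$ with sides in $[\delta/2,2\delta]$. Let $\Lambda=[0,2N]\times D$, with coordinates $z=(z_1,z')$. The sets $[j,j+1]\times D$, for integers $0\le j<2N$, are called \emph{passages}.

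Consider a map $\Gamma=\Gamma_k:\Lambda\to M$. For $K$ a power of two, its \emph{$K$-blocks} are the sets $\Gamma(J\times D)$, where $J$ is one of the $K$ equal subintervals of $[0,2N]$. We assume the following for every $k$, with $C_0$ independent of $k$.
\begin{enumerate}
\item[$(T_1)$] $\Gamma$ is $C_0$-Lipschitz, is injective in the interior of $\Lambda$, and carries Lebesgue measure to $\mu$. Each passage is a union of at most $C_0$ closed sets on which $\Gamma$ is $C_0$-bi-Lipschitz. Moreover $\Gamma(2N,z')=\Gamma(0,\iota z')$ for an isometry $\iota$ of $D$.
\item[$(T_2)$] Let $K\le N$ and $b=\delta K^{1/(n-1)}$. Up to null sets, $M$ has a partition into sets $E$ of diameter at most $C_0b$ and measure at least $b^n/C_0$, such that $\mu(E\cap B)=\mu(E)/K$ for every $K$-block $B$.
\end{enumerate}
The exact constant requires one more condition.
\begin{enumerate}
\item[$(T_3)$] There is a function $v$ on $M$ such that, for a.e.\ $x$ and all large $k$, the map $\Gamma_k$ is differentiable at $z_k=\Gamma_k^{-1}(x)$ with $|\partial_1\Gamma_k(z_k)|=v(x)$. Moreover,
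$$\exp_x^{-1}\Gamma_k(z_k+z)=\dd\Gamma_k(z_k)z+o(|z|)\quad\text{as }z\to0,$$
uniformly in large $k$, as long as $z_k+z$ stays in the passage of $z_k$.
\end{enumerate}

By $(T_1)$ and invariance of domain, $\Gamma$ is a homeomorphism from the interior of $\Lambda$ onto an open set of full measure, and its inverse is locally $C_0$-Lipschitz. We identify functions on $M$ with functions on $\Lambda$. Then $H_0^1(\Lambda)\subset H^1(M)\subset H^1(\Lambda)$, with comparable gradients. The symbol $\|\nabla\cdot\|_2$ always refers to the metric of $M$.

\subsection{Upper bound estimates}

For large $A$, let $k$ be the largest integer with $\delta^{-n-1}\le A$. Thus
$$A\asymp\delta^{-n-1}=N\delta^{-2}.$$
Let $Z=\Gamma_*(U\partial_1)$, where $U$ and the loss factor $\ell$ are given by
$$U=A,\ \ \ell=1\quad(n\ge3);\qquad U=A\Big(\delta^2+\frac{\dist(z',\partial D)}{\delta}\Big)^{-1/2},\ \ \ell=\log A\quad(n=2).$$
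The field $Z$ is bounded, and $\|Z\|_2\les A\sqrt\ell$. Since the two ends of the tube match, $\mu(Zg)=\int_\Lambda U\partial_1g=0$ for $g\in\HH$.

\begin{thm}\label{U1}
Assume $(T_1)$ and $(T_2)$. Then $\eta_{Z,\delta^2}\les\ell^4\delta^4$, and
\begin{equation}\label{UB}
\V(\hat p_u(x,\cdot))\les\ell A^{-1}u^{(1-n)/2},\qquad x\in M,\ A^{-2}\le u\le\delta^2.
\end{equation}
\end{thm}

\begin{thm}\label{U2}
Let $n=3$ and assume $(T_1)$--$(T_3)$. Then $\|Z\|_2/A\to\|v\|_2$ as $A\to\infty$, and
$$\limsup_{A\to\infty}\frac{A\,\eta_Z}{\log A}\le\frac3{8\pi}\int_M\frac{\dd x}{v(x)}.$$
\end{thm}

\subsection{Lower bound estimates}

The next two results hold uniformly over $Z\in\ZZ_A$.

\begin{thm}\label{W1}
If $n=2$, then $\eta_Z\gtrsim A^{-4/3}$. If $n=3$, then $\eta_Z\ge\big(\frac3{8\pi}I_V-o(1)\big)A^{-1}\log A$ as $A\to\infty$.
\end{thm}

\begin{thm}\label{W2}
If $n\ge4$, then $(\E[\W_1(\mu_t,\mu)])^2\gtrsim\gamma(t,A)$ for all $t,A\ge1$.
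\end{thm}

\section{Proofs of Theorems \ref{U1} and \ref{U2}}

\subsection{Some lemmas}

The first lemma does not involve tubes.

\begin{lem}\label{L1}
$(1)$ For smooth $Z$ and $f$, $t\ge1$ and $s\in(0,1]$,
$$\E|\mu_t(f)-\mu(f)|^2\les\V(f)/t,\qquad \E[\W_2(\mu_t,\mu)^2]\les s+\eta_{Z,s}/t.$$
$(2)$ For bounded divergence-free $Z$ there are smooth divergence-free $Z_j$ with $\|Z_j\|_2\le\|Z\|_2$ and $\limsup_j\eta_{Z_j,s}\le\eta_{Z,s}$. This holds for $s>0$, and also for $s=0$ if $n\le3$.
\end{lem}

\begin{proof}
(1) Let $\mu(f)=0$ and $h=-L^{-1}f$. By It\^o's formula, $t\mu_t(f)$ is the sum of $h(X_0)-h(X_t)$ and a martingale of variance $2t\V(f)$. Also $\|h\|_2^2\le\V(f)/\lambda_1$. This gives the first bound. For the second, use $\W_2(\mu_t,\mu_t\hat P_s)^2\les s$ and the inequality $\W_2(f\mu,\mu)\le2\|f\|_{-1}$ for probability densities $f$ \cite{Le}. The density $f$ of $\mu_t\hat P_s$ satisfies $\|f\|_{-1}^2=\sum_i\e^{-2s\lambda_i}\mu_t(\phi_i)^2/\lambda_i$.

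(2) Approximate $Z$ in $L^2(\mu)$ by smooth fields, project them onto the divergence-free fields, and rescale. For smooth $h$ we have $\|(Z_j-Z)h\|_{-1}\le\|h\|_\infty\|Z_j-Z\|_2\to0$. By the infimum in \eqref{VF}, $\V(\phi_i)$ is upper semicontinuous along $Z_j$. Since $\V(\phi_i)\le1/\lambda_i$, Fatou's lemma applies.
\end{proof}

In the rest of this section $Z$ is the drift of Subsection 2.2. We use it only through the inequality
\begin{equation}\label{KEY}
\Big|\int_\Lambda Uh\,\partial_1g\Big|=|\mu(hZg)|\le\|Zg\|_{-1}\|\nabla h\|_2,\qquad g\in\HH,\ h\in H_0^1(\Lambda).
\end{equation}
Let $K_*$ be the largest power of two with $2N/K_*\ge\delta$, and call the $K_*$-blocks \emph{cells}. They have diameter $\les\delta$ and measure $\asymp\delta^n$. Let $\Pi_K$ be the conditional expectation given the $K$-blocks. Put $\Pi=\Pi_{K_*}$ and $\Pi_K'=\Pi_{2K}-\Pi_K$.

\begin{lem}\label{L2}
If $K<K_*$ and $f=\Pi'_Kf$, then
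\begin{equation}\label{HA}
\V(f)\les\delta^2K^{-3/2}\|f\|_2^2\quad(n\ge3),\qquad \V(f)\les\ell\delta^2K^{-2}\|f\|_2^2\quad(n=2).
\end{equation}
Moreover, $\|g\|_2^2\les\ell\delta^2\N(g)$ for all $g\in\HH$.
\end{lem}

\begin{proof}
For $w\in(0,1]$ choose a bounded function $\chi_0$ on $[0,1]$ as follows. It vanishes at both ends, equals $1$ outside the two end intervals of length $w/2$, and satisfies $|\chi_0'|\les1/w$. Also, $1-\chi_0$ has integral zero on each end interval. The primitive of $1-\chi_0$ then vanishes at both ends and has squared $L^2$ norm $\les w^3$.

Let $\chi\in H_0^1(D)$ be the product of rescaled copies of $\chi_0$, one in each coordinate. Expand $1-\chi$ as a telescoping sum and integrate by parts. This gives
$$\Big|\int_D(1-\chi)\varphi\Big|^2\les|D|\,\delta^2w^3\int_D|\nabla\varphi|^2,\qquad\varphi\in H^1(D).$$
A direct computation gives $\int_D|\nabla(\chi A/U)|^2\les|D|\delta^{-2}\kappa$, where $\kappa=1/w$ for $n\ge3$, and $\kappa=\ell$ for $n=2$ and $w=\delta^2$.

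The function $f$ depends only on $z_1$, and has mean zero on each of $K$ intervals of length $l=2N/K\ge\delta$. So its primitive $F$ vanishes at $0$ and $2N$, and $\|F\|_2\le l\|f\|_2$. Let $\N(g)\le1$. Apply \eqref{KEY} with $h=F\chi A/U$:
$$|\mu(fg)|\le\Big|\int_\Lambda f(1-\chi)g\Big|+\Big|\int_\Lambda F\chi\,\partial_1g\Big|\les\Big(\delta w^{3/2}+\frac{l\sqrt\kappa}{A\delta}\Big)\|f\|_2.$$
Here $l/(A\delta)\asymp\delta/K$. Taking $w=K^{-1/2}$ for $n\ge3$, and $w=\delta^2\les1/K$ for $n=2$, proves \eqref{HA}.

Finally, $\|\Pi_K'g\|_2^4\le\V(\Pi_K'g)\N(g)$, and $\|g-\Pi g\|_2\les\delta\|\nabla g\|_2$ by Poincar\'e's inequality on the cells. Summing over $K$ gives the last assertion.
\end{proof}

The next estimate is a quantitative version of the parabolic trace theorem of Lions and Magenes \cite{LM}.

\begin{lem}\label{L3}
If $A^{-1}\le r\le\delta$ and $f$ is supported in a ball of radius $r$, then
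$$\V(f)\les\frac{\ell r}{A}\|f\|_2^2.$$
\end{lem}

\begin{proof}
Boundedly many cells meet the ball. So by $(T_1)$, its preimage is covered by boundedly many sets $J\times D$ with $|J|=r$. It suffices to show that $Y:=\|g\|_{L^2(J\times D)}$ satisfies $Y^2\les\ell r/A$ whenever $\N(g)\le1$.

Fix a smooth function $\theta$ on $[0,1]$, supported in $[0,\frac14]$, with $\theta(0)=1$. On $L^2(0,1)$ let
$$\mathcal E\varphi(y)=\theta(y)\big(4\varphi(2y)-3\varphi(y)\big),\qquad\text{so that}\quad\mathcal E^*\varphi(y)=2(\theta\varphi)(y/2)-3(\theta\varphi)(y).$$
For $\varphi\in H^1$, the function $\mathcal E^*\mathcal E\varphi$ equals $-\varphi(0)$ at $0$ and vanishes on $[\frac12,1]$. Let $\tilde{\mathcal E}$ be the mirror image of $\mathcal E$. Then $1+\mathcal E^*\mathcal E+\tilde{\mathcal E}^*\tilde{\mathcal E}$ maps $H^1$ boundedly into $H_0^1$.

The tensor product of rescaled copies of this operator is a symmetric operator $\mathcal T$ on $L^2(D)$ with $1\le\mathcal T\les1$. It maps $H^1(D)$ into $H_0^1(D)$, and in the norm of $L^2(D)$,
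$$\Big\|\nabla\Big(\frac AU\mathcal T\varphi\Big)\Big\|\les\|\nabla\mathcal T\varphi\|\les\|\nabla\varphi\|+\delta^{-1}\|\varphi\|.$$
For $n=2$ the first inequality is Hardy's, because $|\nabla(A/U)|\les1/\dist(z',\partial D)$.

Let $\chi(z_1)=\int_0^{z_1}(\frac1{2N}-\frac1r1_J)$ and $h=\chi\frac AU\mathcal Tg\in H_0^1(\Lambda)$. By the symmetry of $\mathcal T$,
$$\int_\Lambda Uh\,\partial_1g=\frac A{2r}\int_{J\times D}g\mathcal Tg-\frac A{4N}\int_\Lambda g\mathcal Tg.$$
Lemma \ref{L2} gives $\|\nabla h\|_2\les\sqrt\ell+Y/r$ and $\frac AN\|g\|_2^2\les\ell$. So \eqref{KEY} yields $\frac ArY^2\les\ell+Y/r$. Since $1/r\le\sqrt{A/r}$, the claim follows.
\end{proof}

The seminorm $\V^{1/2}$ satisfies the triangle inequality. So if the sets $E_j$ partition $M$ and have diameter $\les r$, where $A^{-1}\le r\le\delta$, then
\begin{equation}\label{SUM}
\V(f)^{1/2}\les(\ell r/A)^{1/2}\sum_j\|f1_{E_j}\|_2.
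\end{equation}

\begin{lem}\label{L4}
We have $\|G^{1/2}\Pi_K\|_\HS^2\les\delta^2K^{4/3}$ for $n\ge3$, and $\|G^{1/2}\Pi_K\|_\HS^2\les\delta^2K^2\log(2K)$ for $n=2$.
\end{lem}

\begin{proof}
The left side is the average of $\|K1_B\|_{-1}^2$ over the $K$-blocks $B$. For $K\le N$ use the partition in $(T_2)$. For $K>N$ use the trivial partition, with $b=1\le\delta K^{1/(n-1)}$. Enclose each $E$ in a ball $E^*$ of radius $\asymp b$. These balls have bounded overlap.

Let $h\in\HH$, and let $h_E$ be its mean on $E^*$. For $n\ge3$, the H\"older and Sobolev--Poincar\'e inequalities give
$$\Big|\int_E(K1_B-1)h\,\dd\mu\Big|=\Big|\int_E(K1_B-1)(h-h_E)\,\dd\mu\Big|\les K^{\frac12-\frac1n}\,b^{1+\frac n2}\,\|1_{E^*}\nabla h\|_2.$$
For $n=2$, Trudinger's inequality gives the same bound with $\sqrt{\log(2K)}$ in place of $K^{1/2-1/n}$. Summing over the $O(b^{-n})$ sets $E$, we obtain $\|K1_B\|_{-1}^2\les b^2K^{1-2/n}$ and $b^2\log(2K)$ respectively. It remains to note that $\frac2{n-1}+1-\frac2n\le\frac43$ for $n\ge3$.
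\end{proof}

\subsection{Proof of Theorem \ref{U1}}

The estimate \eqref{UB} follows from \eqref{SUM} with $r=\sqrt u$ and the Gaussian bound for $\hat p_u$.

To bound $\eta_{Z,\delta^2}$, insert $1=\Pi+(1-\Pi)$ in front of $S^{1/2}$. Since $G\Pi_1=0$, Lemmas \ref{L2} and \ref{L4} give
$$\|G^{1/2}\hat P_{\delta^2}\Pi S^{1/2}\|_\HS\le\sum_{K<K_*}\|G^{1/2}\Pi_{2K}\|_\HS\,\|\Pi'_KS^{1/2}\|_{2\to2}\les\ell^2\delta^2.$$
Indeed, for $n\ge3$ the terms are $\les\delta^2K^{-1/12}$. For $n=2$ there are $O(\ell)$ terms, each $\les\ell\delta^2$.

By Poincar\'e's inequality on the cells, there is a linear map $\mathcal R$ from square integrable $1$-forms to functions such that
$$\mathcal R\,\dd h=(1-\Pi)h,\qquad\|1_E\mathcal R\alpha\|_2\les\delta\|1_E\alpha\|_2\quad\text{for every cell }E.$$
Let $\vec P_u$ be the heat semigroup of the weighted Hodge Laplacian on $1$-forms. It satisfies $\vec P_u\dd=\dd\hat P_u$. Its kernel satisfies $|\vec p_u|\les\hat p_u$ for $u\le1$, because the Bakry--\'Emery curvature is bounded. The forms $\lambda_i^{-1/2}\dd\phi_i$ are orthonormal, so
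\begin{align*}
\|G^{1/2}\hat P_{\delta^2}(1-\Pi)S^{1/2}\|_\HS^2&=\sum_i\V\big(\mathcal R\vec P_{\delta^2}\lambda_i^{-1/2}\dd\phi_i\big)\le\|S^{1/2}\mathcal R\vec P_{\delta^2}\|_\HS^2\\
&=\int_M\sum_{a=1}^n\V\big(\mathcal R\,\vec p_{\delta^2}(\cdot,x)e_a\big)\,\mu(\dd x),
\end{align*}
where $(e_a)$ is an orthonormal basis of $T_x^*M$. By \eqref{SUM} applied to the cells, the integrand is $\les(\ell\delta/A)\,\delta^2\,\delta^{-n}\asymp\ell\delta^4$. \qed

\subsection{Proof of Theorem \ref{U2}}

The first assertion follows by bounded convergence. Fix a small $\ve>0$. Let $M_k$ be the set of points $\Gamma_k(z)$ with
$$\dist(z',\partial D)\ge\ve\delta,\qquad\dist(z_1,\mathbb Z)\ge\ve,\qquad\ve N\le z_1\le(2-\ve)N.$$
Then $\mu(M\setminus M_k)\les\ve$. We claim that for a.e.\ $x$, along any sequence with $A\to\infty$, $A\sqrt u\to\infty$, $\sqrt u/\delta\to0$ and $x\in M_k$,
\begin{equation}\label{CL}
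\limsup Au\,\V(\hat p_u(x,\cdot))\le\frac{\e^{-V(x)}}{16\pi v(x)}.
\end{equation}
Translate the coordinates so that $x=\Gamma(0)$. Write $r=\sqrt u$, $v=v(x)$ and $\Gamma'=\dd\Gamma(0)$. Since $\Gamma$ carries Lebesgue measure to $\mu$, we may assume $\e^{V(x)}|\det\Gamma'|=1$.

(a) \emph{Three cutoffs.} Let $\sigma(z)=\langle\Gamma'z,\Gamma'e_1\rangle/v$ and $q(\sigma)=(4\pi u)^{-1/2}\e^{-\sigma^2/4u}$. Put $\chi_1(z)=2\int_0^{\sigma(z)}q$. Then
$$|\chi_1|\le1,\qquad\partial_1\chi_1=2v\,q(\sigma),\qquad|\nabla\chi_1|^2\les r^{-1}\partial_1\chi_1.$$
Let $\chi_2(z_1)\in[0,1]$ equal $1$ for $|z_1|\le\ve N/2$, vanish at both ends of $\Lambda$, and satisfy $|\chi_2'|\le2/(\ve N)$.

Fix $\theta\in(0,1)$. Let $\chi_3(z')\in[0,1]$ be affine in $\log\log(\delta/|z'|)$ where this quantity lies in $[j,2j]$, equal to $0$ where it is less than $j$, and equal to $1$ where it exceeds $2j$. Set $\chi_3=0$ for $|z'|\ge\delta$. For $j$ large depending on $\ve$, $\chi_3$ is supported in $\{|z'|<\ve\delta\}$ and
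$$|\nabla\chi_3|^2+(\ve\delta)^{-2}\chi_3\le\frac{2}{j^2|z'|^2\log^2(\delta/|z'|)}.$$
The cross-section is two-dimensional, so we can use the logarithmic Hardy inequality
$$\int_{|y|<\ve}\frac{\varphi^2}{|y|^2\log^2|y|}\,\dd y\le C_\ve\|\varphi\|^2_{H^1(|y|<\ve)}$$
with $y=z'/\delta$. Together with Lemma \ref{L2}, it shows that for some $j=j(\ve,\theta)$,
\begin{equation}\label{CAP}
\int_\Lambda\big(|\nabla\chi_3|^2+(\ve\delta)^{-2}\chi_3\big)g^2\le\theta^2\qquad\text{whenever }\N(g)\le1.
\end{equation}

(b) \emph{A sharp trace inequality.} Let $\N(g)\le1$, and put
$$h=\chi_1\chi_2\chi_3g\in H_0^1(\Lambda),\qquad Y^2=\frac A2\int_\Lambda\chi_2\chi_3g^2\,\partial_1\chi_1.$$
Integration by parts gives $-A\int_\Lambda h\,\partial_1g=Y^2+\frac A2\int_\Lambda\chi_1\chi_2'\chi_3g^2$. The last term is $O(\theta^2)$, by \eqref{CAP} and $A/N\asymp\delta^{-2}$. Since $|\chi_1\chi_2\chi_3|\le1$, we also have
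$$\|\nabla h\|_2\le\|\nabla g\|_2+C\theta+C(Ar)^{-1/2}Y.$$
Now use \eqref{KEY} and $\|Zg\|_{-1}\|\nabla g\|_2\le\frac12\N(g)$. We obtain, uniformly in $g$,
\begin{equation}\label{HALF}
Y^2\le\tfrac12+C\theta+o(1).
\end{equation}

(c) \emph{Proof of \eqref{CL}.} Fix $R>1$. Split $\hat p_u(x,\cdot)=f_1+f_2$, where $f_1$ is the restriction to $\{|z|\le Rr\}$. Eventually this ball lies in one passage and $\chi_2\chi_3=1$ on it. By $(T_3)$, uniformly on the ball,
$$f_1=(1+o(1))\,\e^{-V(x)}(4\pi u)^{-3/2}\e^{-|\Gamma'z|^2/4u}.$$
By the Cauchy--Schwarz inequality, $\mu(f_1g)^2\le Y^2\cdot\frac2A\int_\Lambda f_1^2/\partial_1\chi_1$. We compute the integral in the variable $\Gamma'z$. The direction $\Gamma'e_1$ contributes $\int q=1$. The two orthogonal directions contribute $(\int q^2)^2=1/(8\pi u)$. Hence \eqref{HALF} gives
$$\V(f_1)\le\frac{1+C\theta+o(1)}{A}\cdot\frac{\e^{-V(x)}}{2v}\cdot\frac1{8\pi u}.$$
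The function $f_2$ vanishes on the ball of radius $Rr/C_0$ about $x$. So \eqref{SUM} and the Gaussian bound give $Au\V(f_2)\les\e^{-cR^2}$. Letting $\theta\to0$ and $R\to\infty$ proves \eqref{CL}.

(d) \emph{Integration over scales.} By \eqref{UB}, $Au\V(\hat p_u(x,\cdot))$ is bounded for $A^{-2}\le u\le\delta^2$. Apply Fatou's lemma to \eqref{CL} and let $\ve\to0$. Uniformly for $u\in[A^{-2}\log A,\ \delta^2/\log A]$, we get
$$Au\,\Theta(u)\le\frac1{16\pi}\int_M\frac{\dd x}v+o(1).$$
By \eqref{TH} and \eqref{UB}, the rest of $(0,\delta^2]$ contributes $O(A^{-1}\log\log A)$ to $\int\Theta$. Also $\eta_{Z,\delta^2}\les\delta^4\asymp A^{-1}$. Since $\log(A^2\delta^2)=\frac32\log A+O(1)$, \eqref{TH} yields
$$\eta_Z\le4\Big(\frac1{16\pi}\int_M\frac{\dd x}v+o(1)\Big)\frac{3\log A}{2A}.$$
This is the assertion. \qed

\section{Proofs of Theorems \ref{W1} and \ref{W2}}

Let $Z\in\ZZ_A$. Embed $M$ isometrically in a Euclidean space. Then $|x-y|\asymp\rho(x,y)$, and the ratio tends to $1$ near the diagonal. By It\^o's formula and stationarity,
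\begin{equation}\label{DIS}
(\E|X_t-X_0|^2)^{1/2}\le At+C\sqrt t,\qquad t\le1.
\end{equation}

The following lemma is the feedback argument described in the Introduction. Put
$$G_s(x,y)=\int_0^s\hat p_u(x,y)\,\dd u,\qquad\varphi(t)=\Big(\frac{\sin(t/2)}{t/2}\Big)^2=\int_{-1}^1(1-|\xi|)\cos(\xi t)\,\dd\xi.$$

\begin{lem}\label{L5}
Let $n\le3$, $\theta\in(0,1)$, $s>0$ and $\tau\ge\sqrt{\eta_Z}/\theta$. Then
$$\frac{\eta_Z}{2(1-\theta)^2}+\pi\tau s\ge\int_0^\infty\varphi(t/\tau)\,\E[G_s(X_0,X_t)]\,\dd t.$$
\end{lem}

\begin{proof}
The functions $\phi_i/\sqrt{\lambda_i}$ form an orthonormal basis of $\HH$. So $\eta_Z/2$ is the squared Hilbert--Schmidt norm of $L^{-1}$ on $\HH$. In particular, the operator norm of $L^{-1}$ on $\HH$ is at most $\theta\tau$.

For real $\xi$ with $|\xi|\le1/\tau$, let $h_\xi=(\mathrm i\xi-L)^{-1}\phi_i=(1-\mathrm i\xi L^{-1})^{-1}h_0$. The Neumann series gives $\|\nabla h_\xi\|_2\le\|\nabla h_0\|_2/(1-\theta)$. Therefore
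$$0\le\int_0^\infty\cos(\xi t)\,\mu(\phi_iP_t\phi_i)\,\dd t=\operatorname{Re}\mu\big(\bar h_\xi(\mathrm i\xi-L)h_\xi\big)=\|\nabla h_\xi\|_2^2\le\frac{\V(\phi_i)}{(1-\theta)^2}.$$
Averaging over $\xi$, we may replace $\cos(\xi t)$ by $\varphi(t/\tau)$.

Now multiply by $\int_{s'}^s\e^{-u\lambda_i}\dd u\le1/\lambda_i$, where $0<s'<s$, and sum over $i$. We have
$$\sum_i\e^{-u\lambda_i}\mu(\phi_iP_t\phi_i)=\E[\hat p_u(X_0,X_t)]-1,\qquad\int_0^\infty\varphi=\pi.$$
Letting $s'\downarrow0$ completes the proof, by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W1}]
(a) Let $n=2$. Since $\ZZ_A$ increases with $A$, it suffices to consider large $A$. Suppose $\eta_Z\le\ve^2A^{-4/3}$. Take $\theta=\frac12$, $\tau=2\ve A^{-2/3}$ and $s=A^{-2/3}$. For $t\le A^{-4/3}$, \eqref{DIS} shows that $\rho(X_0,X_t)\les\sqrt s$ with probability at least $\frac12$. Hence $\E[G_s(X_0,X_t)]\gtrsim1$. For large $A$ we also have $\varphi(t/\tau)\ge\frac12$ for these $t$. Lemma \ref{L5} then gives $2\ve^2+2\pi\ve\gtrsim1$, which fails for small $\ve$.

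(b) Let $n=3$. We may assume $\eta_Z\le A^{-1}\log^2A$. Fix $\theta\in(0,1)$ and take
$$\tau=\theta^{-1}A^{-1/2}\log A,\qquad s=(A\tau)^{-1},\qquad t_1=\sqrt s/A=A^{-5/4+o(1)}.$$
The kernel of $G$ is asymptotic to $\e^{-V(x)}/(4\pi\rho(x,y))$ near the diagonal, and it exceeds $G_s$ by at most $Cs^{-1/2}$. Thus
$$G_s(x,y)\ge\frac{(1-\theta)\e^{-V(x)}}{4\pi|x-y|}-C_\theta s^{-1/2},\qquad x,y\in M.$$
By H\"older's inequality and \eqref{DIS},
$$\E\frac{\e^{-V(X_0)}}{|X_t-X_0|}\ge\frac{(\E\,\e^{-2V(X_0)/3})^{3/2}}{(\E|X_t-X_0|^2)^{1/2}}\ge\frac{I_V}{At+C\sqrt t}.$$
Moreover,
$$\int_0^{t_1}\frac{\dd t}{At+C\sqrt t}=\frac2A\log\Big(1+\frac{A\sqrt{t_1}}C\Big)=\Big(\frac34+o(1)\Big)\frac{\log A}A.$$
In Lemma \ref{L5} restrict the integral to $[0,t_1]$, where $\varphi(t/\tau)\to1$ uniformly. Since $\tau s=s^{-1/2}t_1=1/A$, we get
$$\eta_Z\ge\Big((1-\theta)^3\frac{3I_V}{8\pi}-o(1)\Big)\frac{\log A}A.$$
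Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W2}]
(a) We first use a discretization argument, as in \cite{WZ}. Let
$$r=\min\{t^{-1/(n-2)},(At)^{-1/(n-1)}\},\qquad l=\lceil(\ve r)^{-n}\rceil,\qquad\tau=t/l,$$
and let $\nu=\frac1l\sum_{j<l}\delta_{X_{j\tau}}$. A measure with $l$ atoms is at $\W_1$-distance $\gtrsim l^{-1/n}\gtrsim\ve r$ from $\mu$. By \eqref{DIS},
$$\E[\W_1(\nu,\mu_t)]\les\sqrt\tau+A\tau\le(\ve^{n/2}+\ve^n)r.$$
For small $\ve$ this gives $\E[\W_1(\mu_t,\mu)]\gtrsim r$. It remains to treat the case where $n=4$ and $\ell_0:=\log(t/A^2)$ exceeds a large constant.

(b) In this case we separate the martingale part of $\mu_t$ from the drift part, and apply to the former the Lipschitz truncation argument used for a fixed drift in \cite{WWZ}. Put $s=1/t$, $s'=A^{-2}$ and
$$m_i=\frac{\e^{-s\lambda_i}-\e^{-s'\lambda_i}}{\lambda_i}\le\min\{s',\lambda_i^{-1}\},\qquad w=\sum_im_i\mu_t(\phi_i)\phi_i.$$
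For every Lipschitz function $f$,
\begin{equation}\label{DU}
\mu(\langle\nabla w,\nabla f\rangle)=(\mu_t-\mu)(\hat P_sf-\hat P_{s'}f)\les\|\nabla f\|_\infty\W_1(\mu_t,\mu).
\end{equation}
By It\^o's formula, $t\lambda_i\mu_t(\phi_i)=\mathcal M_i+R_i$. Here $\mathcal M_i$ is a martingale evaluated at time $t$, with $\E\mathcal M_i^2=2t\lambda_i$, and
$$R_i=\phi_i(X_0)-\phi_i(X_t)+t\mu_t(Z\phi_i).$$
Split $w=w_1+w_2$ accordingly.

Since $\V(Z\phi_i)\le\|Z\phi_i\|_{-1}^2\le\mu(|Z|^2\phi_i^2)$, Lemma \ref{L1} gives $\E R_i^2\les1+t\mu(|Z|^2\phi_i^2)$. Using $\sum_{\lambda_i\le\lambda}\phi_i^2\les\lambda^2$ and Weyl's law, we obtain
\begin{equation}\label{M2}
\E\|\nabla w_2\|_2^2\les\frac{A^2}t\Big\|\sum_i\frac{m_i^2}{\lambda_i}\phi_i^2\Big\|_\infty\les\frac{A^2s'}t=\frac1t,\qquad\E\|\nabla w_1\|_2^2=\frac2t\sum_im_i^2\asymp\frac{\ell_0}t.
\end{equation}

Next, $tw_1(y)$ is the martingale part of $\psi(X_t,y)$, where
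$$\psi(x,y)=\sum_i\frac{m_i}{\lambda_i}\phi_i(x)\phi_i(y)=\int_s^\infty(\min\{u,s'\}-s)(\hat p_u(x,y)-1)\,\dd u.$$
The Gaussian bounds give, with $\rho=\rho(x,y)$,
$$q_y(x):=|\nabla_x\nabla_y\psi|^2\les\min\{(s+\rho^2)^{-1},\ s'\rho^{-4}\}^2.$$
So $\mu(q_y)\les\ell_0$. By Sobolev's inequality, $\|q_y\|_{-1}\les\|q_y\|_{4/3}\les\sqrt t$. The Burkholder--Davis--Gundy inequality and Lemma \ref{L1} now yield
\begin{equation}\label{M4}
\E|\nabla w_1(y)|^4\les t^{-2}\E[\mu_t(q_y)^2]\les(\ell_0/t)^2.
\end{equation}

For $a>0$, the function $w_1$ agrees with a $Ca$-Lipschitz function $f$ on the set where the maximal function of $|\nabla w_1|$ is at most $a$; see \cite{AF}. By \eqref{DU} and the maximal inequality in $L^4$,
$$Ca\,\W_1(\mu_t,\mu)\ge\|\nabla w_1\|_2^2-Ca^{-2}\|\nabla w_1\|_4^4-Ca\|\nabla w_2\|_2.$$
Take expectations, with $a$ a large multiple of $\sqrt{\ell_0/t}$. By \eqref{M2} and \eqref{M4},
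$$\E[\W_1(\mu_t,\mu)]\ge c\sqrt{\ell_0/t}-C/\sqrt t.$$
This suffices for large $\ell_0$.
\end{proof}

\section{Tubes in closed manifolds}

Let $n\ge2$ and $Q=[0,1]^n$. Call a map $\Phi:Q\to M$ \emph{admissible} if it is Lipschitz, is injective in the interior, carries Lebesgue measure to $\mu$, and is bi-Lipschitz on each of finitely many closed sets that cover $Q$.

\subsection{Parametrization by a cube}

We use the following fact. Any two bodies $\{r\omega:0\le r\le R_j(\omega),\ \omega\in\mathbb S^{n-1}\}$, $j=0,1$, of equal volume and with positive Lipschitz $R_j$, are related by a volume-preserving bi-Lipschitz map. Indeed, Moser's flow \cite{Mo} is generated by a Lipschitz vector field when the densities are Lipschitz. It gives a bi-Lipschitz map $\psi$ of the sphere that carries $R_0^n\dd\omega$ to $R_1^n\dd\omega$. Then take
$$r\omega\mapsto r\,\frac{R_1(\psi\omega)}{R_0(\omega)}\,\psi\omega.$$

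\begin{lem}\label{L6}
An admissible map exists.
\end{lem}

\begin{proof}
Take a smooth triangulation of $M$ \cite{Wh}. Order its $n$-simplices so that each one after the first shares a chosen facet with an earlier one. Glue disjoint copies of the simplices along the chosen facets only.

Two simplices glued along a facet are piecewise linearly homeomorphic to the first one, by a map that fixes its other facets. So by induction the glued complex is piecewise linearly homeomorphic to a simplex $P\subset\R^n$. We obtain a map $\Phi_0$ from $P$ onto $M$. It is injective in the interior, and is a smooth embedding on each simplex of a triangulation of $P$. The pull-back of $\mu$ has a density $\varrho$ that is smooth and positive on each of these closed simplices.

Place the origin inside $P$, off all hyperplanes spanned by their facets. Rays from the origin then cross the facets transversally, so $\bar\varrho(x)=n\int_0^1\varrho(sx)s^{n-1}\dd s$ is Lipschitz on $P$. The radial map $F(x)=\bar\varrho(x)^{1/n}x$ has radial derivative bounded above and below, so it is bi-Lipschitz. It carries $\varrho\,\dd x$ to Lebesgue measure on a body of the above type, of volume one. Compose $\Phi_0\circ F^{-1}$ with a volume-preserving bi-Lipschitz map from $Q$ onto this body.
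\end{proof}

\subsection{Construction of the tube}

\begin{lem}\label{L7}
Every admissible map gives rise to a sequence $\Gamma_k$ satisfying $(T_1)$--$(T_3)$.
\end{lem}

\begin{proof}
(a) \emph{The order of the passages.} Bisect $[0,1]^{n-1}$ repeatedly, cycling through the coordinate directions. This produces boxes $D_w=D_{w0}\cup D_{w1}$ indexed by binary words $w$. We call $|w|$ the level of $D_w$. The sides of a box of level $i$ are within a factor $2$ of $2^{-i/(n-1)}$.

Let $\sigma_w$ be the reflection of $D_w$ that exchanges its halves, extended by the identity. The boxes indexed by
$$\mathcal W_k=\{1,\,01,\,\dots,\,0^{k-1}1,\,0^k\}$$
partition the cube. Put $\sigma^+=\sigma_\emptyset$ and $\sigma^-=\prod_{w\in\mathcal W_k}\sigma_w$. Both are involutions, and neither fixes a box of level $k+1$.

We show that $\sigma^-\sigma^+$ acts as a binary adding machine, using the classical parity criterion (cf.\ \cite{GNS}). For an automorphism of the tree of boxes, let $\pi_i$ be the number, modulo $2$, of boxes of level $i-1$ whose first half is sent to a second half. Each $\pi_i$ is a homomorphism. We have $\pi_i(\sigma_w)=1$ exactly when $i=|w|+1$, since at each deeper level $\sigma_w$ reverses all or none of an even number of boxes. Therefore
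$$\pi_i(\sigma^-\sigma^+)=1\quad(1\le i\le k),\qquad\pi_{k+1}(\sigma^-\sigma^+)=0.$$
If an automorphism is cyclic on level $i-1$, then its $2^{i-1}$-th power exchanges the halves of a box of that level exactly when $\pi_i=1$. So $\sigma^-\sigma^+$ is cyclic on every level $i\le k$, and every box of level $k+1$ has period $N$.

Fix a box $D$ of level $k+1$. Let $\iota_0$ be the identity on $D$, and let $\iota_{j+1}=\sigma^+\iota_j$ for even $j$ and $\iota_{j+1}=\sigma^-\iota_j$ for odd $j$. The boxes $\iota_jD$, $0\le j<2N$, form an alternating cycle for two involutions without fixed points. So they are distinct, and hence they are all the boxes of level $k+1$. Also $\iota_{2N}D=D$. For $0<\xi<1$ define
$$\Gamma^0(j+\xi,z')=\begin{cases}(\xi,\iota_jz'),&j\text{ even},\\(1-\xi,\iota_jz'),&j\text{ odd}.\end{cases}$$
This map preserves measure. At the ends of the passages it jumps from $(1,y)$ to $(1,\sigma^+y)$, or from $(0,y)$ to $(0,\sigma^-y)$.

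(b) \emph{Closing the jumps.} Fix an area-preserving bi-Lipschitz map $\beta_0$ of $[0,1]^2$ onto itself that fixes $\{1\}\times[0,1]$ pointwise and sends $\{0\}\times[0,1]$ into $[0,1]\times\{0\}$. To obtain it, identify the square with a disc as in Subsection 5.1. Take a smooth flow on the circle that fixes the first arc and moves the second into the third, and extend it to a Hamiltonian flow on the disc.

For $w\in\mathcal W_k$, let $2l_w$ be the side of $D_w$ that $\sigma_w$ reverses. Call $[0,l_w]\times D_w$ a \emph{cap}. On each half of the cap, the first coordinate and the distance to the mirror of $\sigma_w$ range over $[0,l_w]^2$. Let $\beta_k$ act on these two variables by the rescaled $\beta_0$. Define $\beta_k$ in the same way on the top cap $[\frac12,1]\times[0,1]^{n-1}$, using $\sigma^+$ and with the first coordinate reversed. Let $\beta_k$ be the identity elsewhere.

Then $\beta_k$ preserves measure, and it identifies the two sides of each jump. Set
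$$\Gamma_k=\Phi\circ\beta_k\circ\Gamma^0,$$
extended by continuity to $\Lambda$. Each passage consists of at most three pieces on which $\beta_k\circ\Gamma^0$ is uniformly bi-Lipschitz. The open junctions between passages are mapped to disjoint parts of the mirrors of the caps, which the open passages avoid. All these images lie in the interior of $Q$. So $(T_1)$ holds.

(c) \emph{Proof of $(T_2)$.} Let $K=N/2^i$, so that $b=2^{-i/(n-1)}$. The case $i=0$ is trivial, so let $i\ge1$. A $K$-block consists of $2^i$ consecutive even passages and $2^i$ consecutive odd ones. By (a), exactly two of them lie over each box $D_w$ of level $i$, out of $2K$ in total.

So we can take $E=\Phi\beta_k(J\times D_w)$, where $|w|=i$ and $J\subset[0,1]$ is a dyadic interval of a fixed length comparable to $b$. It remains to bound the diameter of $E$. If $D_w$ lies in one half of a box of $\mathcal W_k$, then $\beta_k$ is Lipschitz on $[0,1]\times D_w$. Otherwise $D_w$ is a union of boxes of $\mathcal W_k$. Their caps have diameter $\les b$, so the folds there move points by $\les b$, while the top fold is Lipschitz over $D_w$. In both cases $E$ has diameter $\les b$.

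(d) \emph{Proof of $(T_3)$.} Let $\beta$ be defined like $\beta_k$, using all the words $0^j1$, $j\ge0$. Then $\beta_k=\beta$ outside $[0,1]\times D_{0^k}$. The map $\Phi\circ\beta$ does not depend on $k$ and is differentiable a.e. On each passage $\Gamma^0$ is an isometry that sends $\partial_1$ to $\pm\partial_1$. Hence $(T_3)$ holds with $v\circ\Phi\circ\beta=|\partial_1(\Phi\circ\beta)|$.
\end{proof}

\subsection{Adjusting the speed}

\begin{lem}\label{L8}
Let $n=3$. The infimum of $\|v\|_2\int_Mv^{-1}\dd x$ over admissible maps is at most $I_V$.
\end{lem}

\begin{proof}
Start with any admissible $\Phi$, with speed $v$. Choose a constant $\kappa$ so that $v_*:=\kappa\e^{-V/3}\ge v$ a.e. Note that $\|v_*\|_2\int_Mv_*^{-1}\dd x=I_V$. We raise the speed to about $v_*$ by twisting the streamlines into helices, in the spirit of Nash's corrugations.

Let $W=(\partial_1\beta)\circ\beta^{-1}$, and let $\mathbf g$ be the pull-back of the metric by $\Phi$. If $\Psi$ is a volume-preserving bi-Lipschitz map of $Q$ onto itself, then $\Phi\circ\Psi$ is admissible. Its speed $\tilde v$ at the point $\Phi\Psi(z)$ is $|\dd\Psi(z)W(z)|_{\mathbf g(\Psi z)}$.

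Fix a small $\ve>0$. Fix a smooth function $\chi:(0,1)\to[0,1]$ with compact support, equal to $1$ on $[\ve,1-\ve]$. Let $z_0$ be an interior Lebesgue point of $(W,\mathbf g)$. Choose affine coordinates $(y_1,y')\in\R\times\mathbb C$, centered at $z_0$ and orthonormal for $\mathbf g(z_0)$, such that $W(z_0)=v_0\partial_1$ with $v_0>0$. Choose $a\ge0$ with $v_0\sqrt{1+a^2}=v_*(\Phi z_0)$. On the cylinder $\{|y_1|<r,\ |y'|<r\}$ put
$$\Psi(y)=(y_1,\e^{\mathrm i\vartheta(y)}y'),\qquad\vartheta(y)=a\,(r-|y_1|)\,\frac{\chi(|y'|/r)}{|y'|}.$$
This map preserves volume and is the identity on the boundary of the cylinder. Its bi-Lipschitz constant is bounded in terms of $\ve$, independently of $r$. Moreover $|\partial_1\Psi|=\sqrt{1+a^2\chi^2}$ in these coordinates.

As $r\to0$, the difference $\tilde v-v_0\sqrt{1+a^2\chi^2}$ therefore tends to zero in normalized measure on the cylinder, while $\tilde v$ stays between two positive constants. The quantity $v_0\sqrt{1+a^2\chi^2}$ lies in $[v_0,v_*(\Phi z_0)]$, and it equals $v_*(\Phi z_0)$ outside a fraction $O(\ve)$ of the cylinder. So for all small $r$, the mean of
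$$|\tilde v^2-v_*^2|+|\tilde v^{-1}-v_*^{-1}|$$
over the cylinder is at most $C\ve$, with $C$ independent of $\ve$ and $z_0$.

The cylinders have bounded eccentricity. By Vitali's theorem, finitely many disjoint ones cover $Q$ up to measure $\ve$. Twist each of them, and let $\Psi$ be the identity elsewhere. Then $\|\tilde v\|_2\int_M\tilde v^{-1}\dd x\le I_V+C\ve$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

By Lemma \ref{L1}(2), we may use bounded measurable drifts in all upper bounds.

\begin{proof}[Proof of Theorem \ref{T1}]
(1) On a circle, the divergence-free fields are $Z=a\e^{-V}\partial_x$ with $a\in\R$. We have $\|Z\|_2\asymp|a|$, and $\|Zg\|_{-1}\asymp|a|\|g\|_2$ for $g\in\HH$. By \eqref{VF}, $\V(\phi_i)\asymp(\lambda_i+a^2)^{-1}$. Hence $\eta_Z\asymp(1+a^2)^{-1}$.

(2) The lower bound is in Theorem \ref{W1}. For the upper bound, Lemmas \ref{L6} and \ref{L7}, Theorem \ref{U1} and \eqref{TH} give a drift with $\|Z\|_2\les A\sqrt{\log A}$ and
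$$\eta_Z\les\ell^4\delta^4+\ell\delta/A+A^{-2}\log A\les A^{-4/3}(\log A)^4.$$
Replacing $A$ by $cA/\sqrt{\log A}$ gives $\eta(A)\les A^{-4/3}(\log A)^{14/3}$.

On $\R^2/\mathbb Z^2$ take the constant field $Z=A\omega$, where $\omega$ is a unit vector with $|\omega\cdot j|\gtrsim1/|j|$ for all $j\in\mathbb Z^2\setminus\{0\}$. Then
$$\eta_Z\asymp\sum_{j\ne0}\big(|j|^4+A^2(\omega\cdot j)^2\big)^{-1}.$$
For $K\le|j|<2K$, the numbers $\omega\cdot j$ are at distance $\gtrsim1/K$ from each other and from $0$. So this shell contributes $\les\min\{K^2/A^2,\ 1/(AK)\}$. The sum over dyadic $K$ is $\les A^{-4/3}$.

(3) The lower bound is in Theorem \ref{W1}. Fix an admissible map and $\ve>0$. Apply Lemma \ref{L7} and Theorem \ref{U2} with $A/(\|v\|_2+\ve)$ in place of $A$. This gives
$$\limsup_{A\to\infty}\frac{A\,\eta(A)}{\log A}\le\frac3{8\pi}(\|v\|_2+\ve)\int_M\frac{\dd x}v.$$
Let $\ve\to0$ and use Lemma \ref{L8}.
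\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound is Theorem \ref{W2}. For the upper bound we use $\E[\W_2(\mu_t,\mu)^2]\les s+\eta_{Z,s}/t$ from Lemma \ref{L1}. Multiplying $A$ by a constant changes $\gamma(t,A)$ by a bounded factor. For bounded $A$, take $Z=0$ and $s=t^{-2/(n-2)}$, and apply \eqref{TH}.

For large $A$, take the drift of Subsection 2.2, which has $\|Z\|_2\les A$. Since $\delta^4\asymp\delta^{3-n}/A$, Theorem \ref{U1} and \eqref{TH} give
$$\eta_{Z,s}\les A^{-1}s^{(3-n)/2},\qquad A^{-2}\le s\le\delta^2.$$
If $t\le A^{n-2}$, then $s=(At)^{-2/(n-1)}$ lies in this range, and $\eta_{Z,s}/t\les s=\gamma(t,A)$. If $t>A^{n-2}$, take $s=t^{-2/(n-2)}<A^{-2}$. Then \eqref{TH} gives
$$\eta_{Z,s}\les A^{n-4}+\int_s^{A^{-2}}u^{1-n/2}\,\dd u\les t\,\gamma(t,A).$$
Since $s\le\gamma(t,A)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Ration. Mech. Anal. 86 (1984), 125--145.
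\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow, Ann. of Math. 168 (2008), 643--674.
\bibitem{DGS} A. Dechant, J. Garnier-Brun, S. Sasa, Thermodynamic bounds on correlation times, arXiv:2303.13038.
\bibitem{DLP} A. B. Duncan, T. Leli\`evre, G. A. Pavliotis, Variance reduction using nonreversible Langevin samplers, J. Stat. Phys. 163 (2016); arXiv:1506.04934.
\bibitem{FP} A. Fannjiang, G. Papanicolaou, Convection enhanced diffusion for periodic flows, SIAM J. Appl. Math. 54 (1994), 333--408.
\bibitem{FLLX} Y. Feng, L. Li, J.-G. Liu, X. Xu, Accelerating sampling via asymptotic relaxation enhancing flows, arXiv:2604.23981.
\bibitem{FHPS} B. Franke, C.-R. Hwang, H.-M. Pai, S.-J. Sheu, The behavior of the spectral gap under growing drift, Trans. Amer. Math. Soc. 362 (2010), 1325--1350.
\bibitem{GNS} R. I. Grigorchuk, V. V. Nekrashevych, V. I. Sushchanskii, Automata, dynamical systems, and groups, Proc. Steklov Inst. Math. 231 (2000), 128--203.
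\bibitem{HHS} C.-R. Hwang, S.-Y. Hwang-Ma, S.-J. Sheu, Accelerating diffusions, Ann. Appl. Probab. 15 (2005), 1433--1444.
\bibitem{HNW} C.-R. Hwang, R. Normand, S.-J. Wu, Variance reduction for diffusions, arXiv:1406.4657.
\bibitem{Le} M. Ledoux, On optimal matching of Gaussian samples, Zap. Nauchn. Sem. POMI 457 (2017), 226--264.
\bibitem{LNP} T. Leli\`evre, F. Nier, G. A. Pavliotis, Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion, J. Stat. Phys. 152 (2013), 237--274.
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{Mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem{RS} L. Rey-Bellet, K. Spiliopoulos, Variance reduction for irreversible Langevin samplers and diffusion on graphs, arXiv:1410.0255.
\bibitem{T} I. Tobasco, Optimal cooling of an internally heated disc, arXiv:2110.13291.
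\bibitem{TWZ} D. Trevisan, F.-Y. Wang, J.-X. Zhu, Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds, arXiv:2410.21981.
\bibitem{W} F.-Y. Wang, Convergence in Wasserstein distance for empirical measures of non-symmetric subordinated diffusion processes, arXiv:2301.08420.
\bibitem{WWZ} F.-Y. Wang, B. Wu, J.-X. Zhu, Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes, arXiv:2408.09116.
\bibitem{WZ} F.-Y. Wang, J.-X. Zhu, Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds, arXiv:1906.03422.
\bibitem{Wh} J. H. C. Whitehead, On $C^1$-complexes, Ann. of Math. 41 (1940), 809--824.
\end{thebibliography}

\end{document}
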